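\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Char}{char}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Qu}[Th]{Question}
\newtheorem{Rk}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title[Involutions of quadrics over global fields]{Involutions of quadrics and
the local-global principle for linearization in Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunyavski\u\i\ proved that for a global field $k$ with $\Char k\ne2$ the
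Cremona groups $\Cr_n(k)$, $n\ge3$, contain involutions which are linearizable
over every completion of $k$ without being stably projectively linearizable
over $k$. We give a short elementary proof. Our involution changes the signs of
three coordinates on a quadric threefold, and its fixed locus violates the
Hasse principle. The tools are stereographic projection, restriction of a
rational map to a line, and weak approximation. By a separate argument, the
non-stable form of the theorem is extended to $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. The Cremona group $\Cr_n(k)$ consists of the birational
self-maps of $\PP^n_k$, or equivalently of $\A^n_k$, and so it contains the
subgroups $\GL_n(k)\subset\PGL_{n+1}(k)$. This note is about deciding whether
an involution (an element of order 2) can be conjugated into one of them.

\begin{Def}
An involution $g\in\Cr_n(k)$ is \emph{$k$-linearizable} if its conjugacy class
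meets $\GL_n(k)$, and \emph{projectively $k$-linearizable} if its conjugacy
class meets $\PGL_{n+1}(k)$.
\end{Def}

The following question was raised, for all finite subgroups of $\Cr_n(k)$, by
Kunyavski\u\i\ \cite[Question~1.2]{Ku2}.

\begin{Qu}\label{q:main}
If $k$ is a global field and $g$ is linearizable over each completion $k_v$,
must $g$ be linearizable over $k$?
\end{Qu}

He showed that the answer is no.

\begin{ThA}[Kunyavski\u\i; cf.\ Theorem \ref{th:main}]
Let $k$ be a global field with $\Char k\ne2$, and let $n\ge3$. Then some
involution in $\Cr_n(k)$ is $k_v$-linearizable at every place $v$ and is not
$k$-linearizable.
\end{ThA}

The proof in \cite{Ku2}, the only earlier one we know, studies the inversion
map of a three-dimensional torus. It needs an equivariant smooth
compactification, a theorem of Colliot-Th\'el\`ene on the equivariant
birational invariance of the Picard module up to permutation summands, and the
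non-invertibility of a particular module, taken from the birational
classification of three-dimensional tori. Over the completions it uses the
structure of tori split by a quadratic extension and the no-name lemma.

We avoid all of this by changing the example. Assume $\Char k\neq 2$, take
$a,b,c\in k^*$, and consider the smooth quadric $Q\subset\PP^4_k$ with the
involution $\sigma$ given by
\begin{equation}\label{eq:Q}
Q\colon\ x_0^2-ax_1^2=y_0^2-by_1^2-cy_2^2,\qquad \sigma(x:y)=(x:-y).
\end{equation}
Projection from the point $(1:0:1:0:0)\in Q(k)$ turns $\sigma$ into an
involution $g_{a,b,c}\in\Cr_3(k)$. The fixed locus of $\sigma$ is cut out on
$Q$ by the two eigenspaces $y=0$ and $x=0$. It consists of the pair of points
$x_0^2=ax_1^2$ and the conic
\[
C\colon\ y_0^2-by_1^2-cy_2^2=0 .
\]
The first ingredient of our proof says that linearizability amounts to the
existence of a rational fixed point.

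\begin{ThB}[cf.\ Theorem \ref{th:crit}]
Let $k$ be an infinite field with $\Char k\ne2$. Then $g_{a,b,c}$ is
$k$-linearizable if and only if $a$ is a square in $k$ or
$C(k)\neq\varnothing$.
\end{ThB}

The second ingredient is the choice of the coefficients. A conic over a global
field has points over almost all completions. We take $C$ without $k$-points,
and then a non-square $a$ which is a square at the finitely many remaining
places.

\begin{Rk}
Theorem A is proved in \cite{Ku2} in a stronger form, which excludes
\emph{stable projective} linearizability over $k$. It is this form that we
prove in Sections \ref{sec:proof} and \ref{sec:crit}. Section \ref{sec:plane},
which treats $n=2$, is a complement and is not needed for Theorem A.
\end{Rk}

\section{Preliminaries on quadrics}\label{sec:prelim}

From now on all ground fields are infinite and of characteristic different
from 2. We list the textbook facts to be used; see \cite{La} and \cite{Ca}.

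\smallskip
$\bullet$ Let $q(u)=B(u,u)$ be a non-degenerate quadratic form on a $k$-space
$V$ of dimension at least 3, with $B$ symmetric, and let $p\ne0$ satisfy
$q(p)=0$. Projection from $p$ is a birational map from the quadric $q=0$ to
$\PP(V/kp)$. Its inverse is $u\mapsto q(u)p-2B(p,u)u$.

\smallskip
$\bullet$ A smooth conic $C$ over $k$ has a point over its function field
$k(C)$, namely the generic point. Since $C$ is geometrically integral, $k$ is
algebraically closed in $k(C)$.

\smallskip
$\bullet$ Let $v$ be a finite place of a global field $k$ at which $2$, $b$,
$c$ are units. Then $by_1^2+cy_2^2=1$ is solvable in the residue field by the
pigeonhole principle, and hence in $k_v$ by Hensel's lemma.

\smallskip
$\bullet$ A global field $k$ is dense in $\prod_{v\in S}k_v$ for each finite
set $S$ of places (weak approximation). As $\Char k\ne2$, all elements of
$k_v$ close enough to 1 are squares.

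\section{Proofs of main results}\label{sec:proof}

We first introduce the stable notion. As in \cite[Section~3]{Ku2}, one is
allowed to adjoin variables on which the action is trivial.

\begin{Def}\label{def:stable}
An involution $g\in\Cr_n(k)$ is \emph{stably projectively $k$-linearizable} if
there are $m,r,s\ge0$ with $n+r=m+s$ and $h\in\PGL_{m+1}(k)$ such that
$g\times\id_{\A^r}$ and $h\times\id_{\A^s}$ are conjugate in $\Cr_{n+r}(k)$.
\end{Def}

Here is the full form of Theorem B.

\begin{Th}\label{th:crit}
Let $k$ be an infinite field with $\Char k\ne2$, and let $a,b,c\in k^*$. The
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\sigma$ fixes a point of $Q(k)$, that is, $a$ is a square in $k$
or $C(k)\ne\varnothing$;
\item[(ii)] $g_{a,b,c}$ is $k$-linearizable;
\item[(iii)] $g_{a,b,c}$ is stably projectively $k$-linearizable.
\end{enumerate}
\end{Th}

\begin{Rk}
The two principles behind this statement are known. That fixed points of
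abelian groups pass along equivariant rational maps is due to Reichstein and
Youssin \cite{RY} and to Koll\'ar and Szab\'o, who also point out the version
over non-closed fields \cite[Proposition~2 and Remark~7]{KS}.
Lemma \ref{lem:line} below is an easy special case. Linearization by
projection from a fixed point is classical; it is applied to quadric surfaces
in \cite[Lemma~3.12]{Ku2}, where it is credited to Cheltsov. Over
algebraically closed fields both principles are used for quadrics in
\cite{TYZ}. What we add is the observation that together they reduce Theorem A
to a very simple failure of the Hasse principle.
\end{Rk}

Theorem \ref{th:crit} is proved in Section \ref{sec:crit}. We now deduce from
it the full form of Theorem A, which is \cite[Theorem~3.10]{Ku2}.

\begin{Th}\label{th:main}
Let $k$ be a global field with $\Char k\ne2$, and let $n\ge3$. Then $\Cr_n(k)$
contains an involution which is

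$\bullet$ linearizable over $k_v$ for every place $v$ of $k$;

$\bullet$ not stably projectively linearizable over $k$.
\end{Th}

\begin{proof}
\emph{Step 1.} We choose $b$ and $c$. Fix a finite place $w$ of odd residue
characteristic. Let $b\in k$ be a unit at $w$ whose residue is not a square,
and let $c\in k$ be a uniformizer at $w$. For $(y_0,y_1)\ne(0,0)$ the element
$y_0^2-by_1^2$ is non-zero and has even valuation at $w$, whereas $cy_2^2$ is
zero or has odd valuation. Hence $C(k)=\varnothing$.

Let $S$ be the finite set formed by the archimedean places and the finite
places at which one of $2,b,c$ is not a unit. By Section \ref{sec:prelim},
$C(k_v)\ne\varnothing$ for all $v\notin S$.

\medskip
\noindent\emph{Step 2.} We choose $a$. By weak approximation there is
$a\in k^*$ which is a uniformizer at some place outside $S$, and is so close
to 1 at each $v\in S$ that it is a square in $k_v$. The first condition
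ensures that $a$ is not a square in $k$.

\medskip
\noindent\emph{Step 3.} Condition (i) of Theorem \ref{th:crit} now holds over
every $k_v$ and fails over $k$. So $g_{a,b,c}\in\Cr_3(k)$ has both required
properties. By the definitions, both pass to
$g_{a,b,c}\times\id_{\A^{n-3}}\in\Cr_n(k)$.
\end{proof}

\begin{Ex}
In the coordinates $(u_1,u_2,u_3)=(x_1,y_1,y_2)/(x_0-y_0)$, equation
\eqref{eq:Q} reads $(x_0+y_0)/(x_0-y_0)=au_1^2-bu_2^2-cu_3^2$. For
$k=\mathbb Q$ one can take $b=c=-1$, $S=\{2,\infty\}$ and $a=17$, which gives
the involution
\[
(u_1,u_2,u_3)\longmapsto\frac{(u_1,-u_2,-u_3)}{17u_1^2+u_2^2+u_3^2}.
\]
\end{Ex}

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}

We need two lemmas. In both, $V$ is a finite-dimensional $k$-vector space and
$A\in\GL(V)$ satisfies $A^2=1$.

\begin{Lm}\label{lem:proj}
Let $X\subset\PP(V)$ be a smooth quadric of dimension $n\ge1$ preserved by
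$A$. If $A$ fixes a point of $X(k)$, then $X$ is equivariantly birational to
$\A^n_k$ with an action of the form $(u_i)\mapsto(\pm u_i)$.
\end{Lm}

\begin{proof}
The fixed point is an $A$-stable line $kp\subset V$, so the birational
projection $X\dashrightarrow\PP(V/kp)$ is equivariant. Choose coordinates
$z_0,\dots,z_n$ on $V/kp$ in which $A$ is diagonal, with entries $\pm1$, and
put $u_i=z_i/z_0$.
\end{proof}

\begin{Lm}\label{lem:line}
Let $Y$ be a projective $k$-variety with an automorphism $\tau$. If there is a
rational map $f\colon V\dashrightarrow Y$ over $k$ with
$f\circ A=\tau\circ f$, then $\tau$ fixes a point of $Y(k)$.
\end{Lm}

\begin{proof}
As $k$ is infinite, $f$ is defined at some $k$-point $p$ of $V$. Write
$p=p_++p_-$ with $Ap_\pm=\pm p_\pm$, and put $\gamma(t)=f(p_++tp_-)$. This is
defined at $t=1$, so it is a rational map $\A^1_k\dashrightarrow Y$. Since $Y$
is projective, $\gamma$ extends to a morphism on $\A^1_k$. The identity
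$\gamma(-t)=\tau(\gamma(t))$ holds on a dense open set, hence everywhere. Thus
$\tau$ fixes $\gamma(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Lemma \ref{lem:proj} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
trivial. Assume (iii). Then there is a birational map
\[
\varphi\colon Q\times\A^r\dashrightarrow\PP^m\times\A^s
\]
over $k$ which carries $\sigma\times\id$ to $h\times\id$, with
$h\in\PGL_{m+1}(k)$. Represent $h$ by a matrix $H\in\GL_{m+1}(k)$. As $h^2=1$,
we have $H^2=d\cdot I$ with $d\in k^*$.

We claim that $d$ is a square in $k$. Condition (i) holds over $K=k(C)$. By
Lemma \ref{lem:proj}, $Q_K\times\A^r_K$ is therefore equivariantly birational
to a vector space with a linear involution. Composing with $\varphi$ and the
first projection, we get an equivariant rational map from this vector space to
$\PP^m_K$. By Lemma \ref{lem:line} over $K$, the matrix $H$ has an eigenvector
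in $K^{m+1}$. Its eigenvalue $\lambda\in K$ satisfies $\lambda^2=d$, and
$\lambda\in k$ because $k$ is algebraically closed in $K$. This proves the
claim.

Replacing $H$ by $\lambda^{-1}H$, we may assume $H^2=I$. The composition of
dominant maps
\[
\A^{m+1}\times\A^s\dashrightarrow\PP^m\times\A^s
\overset{\varphi^{-1}}{\dashrightarrow}Q\times\A^r\longrightarrow Q
\]
is defined over $k$ and intertwines the linear map $H\times\id$ with $\sigma$.
Now Lemma \ref{lem:line} over $k$ gives (i).
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{The plane}\label{sec:plane}

For $n=2$, Question \ref{q:main} is left open in \cite[Remark~6.1]{Ku2}. The
answer is again negative. Unlike the preceding sections, this one relies on
two substantial known results.

\smallskip
$\bullet$ (Shafarevich; see \cite[Section~9.6]{NSW}, \cite[Section~2.2]{Ku1}.)
Every global field has a Galois extension with group $S_3$ whose decomposition
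groups are all cyclic.

\smallskip
$\bullet$ (Iskovskikh; see \cite{BCTSSD}, \cite[Section~4]{Ku1}.) If
$P\in k[x]$ is an irreducible separable cubic whose discriminant is, up to a
square factor, a non-square $\Delta\in k^*$, then the surface
$y^2-\Delta z^2=P(x)$ is not $k$-rational.

\smallskip
They were combined in \cite{Ku1} to obtain a non-rational surface which is
rational over all completions. We realize such a surface as a quotient of the
plane. The idea of producing non-rational quotients from rational conic
bundles in this way is found in the work of Trepalin \cite{Tr}.

\begin{Prop}\label{prop:plane}
Let $k$ be a global field with $\Char k\ne2$. Then some involution in
$\Cr_2(k)$ is $k_v$-linearizable at every place $v$ and is not projectively
$k$-linearizable.
\end{Prop}

\begin{proof}
Let $L/k$ be an $S_3$-extension with cyclic decomposition groups. It is the
splitting field of a monic irreducible separable cubic, with roots
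$\theta_1,\theta_2,\theta_3$ and non-square discriminant $\Delta$. Put
$e_i=\Delta\theta_i^2$. As $k(\theta_i)$ has odd degree over $k$, we have
$k(e_i)=k(\theta_i)$. Consider the $k$-surface with involution
\[
X\colon\ y^2-\Delta z^2=\prod_{i=1}^3(t^2-e_i),\qquad g(y,z,t)=(-y,-z,-t).
\]
We can write $\prod_i(t\pm\sqrt\Delta\,\theta_i)=\alpha\pm\sqrt\Delta\,\beta$
with $\alpha,\beta\in k[t]$. Then $(y,z)=(\alpha,\beta)$ is a point of $X$
viewed as a conic over $k(t)$. Hence $X$ is $k$-rational, and $g$ defines an
involution in $\Cr_2(k)$.

The field of invariants $k(X)^g$ is generated by $y/t^3$, $z/t^3$ and
$x=1/t^2$. It is thus the function field of the surface
$y^2-\Delta z^2=\prod_i(1-e_ix)$. The cubic on the right is irreducible and
separable with splitting field $L$, so its discriminant is $\Delta$ up to a
square. Therefore $k(X)^g$ is not rational over $k$. On the other hand, if
$H\in\GL_3(k)$ and $H^2=d\cdot I$, then $d=(\det H/d)^2$. So each involution in
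$\PGL_3(k)$ is conjugate to $\mathrm{diag}(1,1,-1)$, whose field of invariants
$k(u_1,u_2^2)$ is rational. Hence $g$ is not projectively $k$-linearizable.

Let $v$ be a place. If its decomposition group has order 1 or 3, then
$\sqrt\Delta\in k_v$. In this case $k_v(X)=k_v(y+\sqrt\Delta\,z,\,t)$, and $g$
changes the signs of both generators. Otherwise the decomposition group is
generated by a transposition. We may then assume that $e_1\in k_v$ and that
$e_2,e_3$ are conjugate elements of the quadratic extension
$k_v(\sqrt\Delta)$. Define $y',z'\in k_v(X)$ by
\[
y+\sqrt\Delta\,z=(y'+\sqrt\Delta\,z')(t^2-e_2).
\]
Taking norms, we see that $X$ is $k_v$-birational to the quadric
$y'^2-\Delta z'^2=t^2-e_1$, on which $g$ changes the signs of $y',z',t$. Its
projective closure is smooth, and $g$ fixes the point at infinity
$(y':z':t)=(1:0:1)$. By Lemma \ref{lem:proj}, $g$ is $k_v$-linearizable.
\end{proof}

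\section{Concluding remarks}

\begin{Rk}
The geometric Picard group of $Q$ is $\mathbb Z$, with trivial action of
$\sigma$ and of the Galois group. So the invariant of \cite{Ku2} does not
detect the involutions $g_{a,b,c}$. That invariant has an advantage of another
kind: it survives multiplication by a projective space with an arbitrary
action \cite[Corollary~4.5]{Ku2}. The fixed point obstruction does not, since
$t\mapsto a/t$ may have no rational fixed point on $\PP^1$. Such products do
not enter the statement of Theorem \ref{th:main}.
\end{Rk}

\begin{Rk}
We have not decided whether the involution of Proposition \ref{prop:plane} is
stably projectively $k$-linearizable. The argument above cannot settle this,
because the quotient surface is stably $k$-rational \cite{BCTSSD}.
\end{Rk}

\end{document}
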